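\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLA}{Claim}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\pbar}{\overline{\varphi}}

\begin{document}
\title{A short proof of a bound on the independence number\\ of edge-chromatic critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple graph $G$ of maximum degree $\Delta$ is $\Delta$-critical if its edges cannot be properly colored with $\Delta$ colors, while those of every proper subgraph can. Vizing conjectured that such a graph on $n$ vertices has independence number $\alpha(G)\le n/2$. Cao, Chen, Jing and Shan proved that $\alpha(G)<(\frac12+\ve)n$ when the minimum and maximum degrees are large in terms of $\ve$, and they gave explicit bounds. We give a short proof of their results, based on a single variant of Vizing's fan. It yields more: if $G$ has minimum degree at least $d\ge2$ and $\Delta\ge(4\lambda)^5$, where $\lambda$ is the least value of $m+d/m$ over positive integers $m$, then
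\[
\alpha(G)<\frac{\lambda}{2\lambda-1}\,n\le\Big(\frac12+\frac{1}{8\sqrt d-2}\Big)n.
\]
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ for its neighborhood and $d(v)$ for its degree, adding a subscript when the graph needs to be named. The maximum degree of $G$ is $\Delta$, and its independence number is $\alpha(G)$. Let $[1,k]=\{1,\dots,k\}$.

A coloring of the edges is \emph{proper} if adjacent edges get different colors, and the \emph{chromatic index} $\chi'(G)$ is the least number of colors in a proper coloring. By Vizing's theorem~\cite{V64}, $\chi'(G)\in\{\Delta,\Delta+1\}$. We call $G$ \emph{$\Delta$-critical} if $\chi'(G)=\Delta+1$ and $\chi'(H)\le\Delta$ for all proper subgraphs $H$. One of Vizing's conjectures on these graphs is the following.

\begin{CON}[Vizing~\cite{V68}]\label{con}
Every $n$-vertex $\Delta$-critical graph $G$ satisfies $\alpha(G)\le n/2$.
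\end{CON}

The conjecture is known for overfull graphs (Gr\"unewald and Steffen~\cite{GS}) and for $n\le2\Delta$ (Luo and Zhao~\cite{LZ06}). In general, Brinkmann, Choudum, Gr\"unewald and Steffen~\cite{BCGS} obtained $\alpha(G)<2n/3$. Luo and Zhao~\cite{LZ11} lowered the bound to $5n/8$ for $\Delta\ge6$, and Woodall~\cite{W} to $3n/5$. Cao, Chen, Jing and Shan then showed that the conjecture holds asymptotically as the degrees grow.

\begin{THM}[{\cite[Theorem 1.4]{CCJS}}]\label{asym}
For each $\ve\in(0,1)$ there are $d_0$ and $D_0$ such that $\alpha(G)<(\frac12+\ve)n$ for every $n$-vertex $\Delta$-critical graph $G$ with minimum degree at least $d_0$ and $\Delta\ge D_0$.
\end{THM}

\begin{THM}[{\cite[Theorem 1.5]{CCJS}}]\label{explicit}
If an $n$-vertex $\Delta$-critical graph $G$ has minimum degree at least $d$ and $\Delta\ge(d+2)^{5d+10}$, then
\[
\alpha(G)<\begin{cases}
\frac{7n}{12}&\text{for $d=3$,}\\[2pt]
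\frac{4n}{7}&\text{for $d=4$,}\\[2pt]
\frac{d+2+\omega}{2d+4+\omega}\,n&\text{for $d\ge19$, where $\omega=\sqrt[3]{(d-1)d}$.}
\end{cases}
\]
\end{THM}

The proof in~\cite{CCJS}, the only one we know of, imports three adjacency lemmas from work on the average degree of critical graphs (see~\cite{CCJLL,CC} for that line of research). It adds a further adjacency lemma and ends with a case analysis of vertices of degree at most $8$. We prove the following stronger result by one argument for all $d$. The only theorems on edge coloring that the proof quotes are Vizing's Adjacency Lemma and K\H{o}nig's theorem that bipartite graphs have chromatic index $\Delta$.

\begin{THM}\label{main}
Let $d\ge2$ be an integer and let $\lambda=\min\{m+d/m: m=1,2,\dots\}$. If an $n$-vertex $\Delta$-critical graph $G$ has minimum degree at least $d$ and $\Delta\ge(4\lambda)^5$, then
\[
\alpha(G)<\frac{\lambda}{2\lambda-1}\,n.
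\]
\end{THM}

Theorems~\ref{asym} and~\ref{explicit} follow. Indeed, $2\sqrt d\le\lambda\le d+1$, and $\frac{\lambda}{2\lambda-1}=\frac12+\frac1{4\lambda-2}$ decreases in $\lambda$. So Theorem~\ref{asym} holds with $d_0=\lceil\ve^{-2}\rceil$. For Theorem~\ref{explicit}, note that $(4\lambda)^5\le(d+2)^{10}$, that $\lambda=7/2$ for $d=3$, and that $\lambda=4$ for $d=4$. For $d\ge19$ we have $\omega\ge\sqrt d$, so
\[
t:=1+\frac{d+2}{\omega}\le1+\sqrt d+\frac2{\sqrt d}\le2\sqrt d\le\lambda,
\qquad\text{and}\qquad \frac{t}{2t-1}=\frac{d+2+\omega}{2d+4+\omega}.
\]

Theorem~\ref{main} reduces the excess over $\frac12$ from order $d^{-1/3}$ to order $d^{-1/2}$, and it needs $\Delta$ only of order $d^{5/2}$. It also gives the bounds $9n/16$ for $d=5$ and $5n/9$ for $d=6$. These are the cases $d=5,6$ of the bound $\frac{d+4}{2d+6}n$ proposed in~\cite[Conjecture 1.6]{CCJS}.

Several ingredients are borrowed. Our main lemma is modeled on Vizing's fan argument (see~\cite{SSTF}). The idea that an edge to a vertex of low degree can play the role of a missing color, and the recoloring that makes it do so, appear in~\cite[Section 2]{CCJS} and the work quoted there. In particular, the disjointness statement in~\cite[Lemma 2.3]{CCJS} corresponds to the first level of our fan. Our discharging is a pared-down form of that in~\cite{W,CCJS}. The simplification comes from two steps. We move the root of the fan, which gives disjointness on all levels at once and removes the case analysis. We also reduce vertices of large degree to the same lemma, by recoloring and then discarding color classes.

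Section 2 contains the lemmas, and Section 3 the proof of Theorem~\ref{main}.

\section{Technique Lemmas}

We begin with the classical adjacency lemma.

\begin{LEM}[Vizing's Adjacency Lemma~\cite{V65}]\label{VAL}
For every edge $xy$ of a $\Delta$-critical graph, at least $\Delta-d(x)+1$ vertices of $N(y)-\{x\}$ have degree $\Delta$.
\end{LEM}

Let $H$ be a graph, $x\in V(H)$, and $Q$ a finite set of colors. A \emph{near-coloring at $x$} is a map $\varphi:E(H)\to Q$ under which exactly one pair of adjacent edges has the same color, and this pair meets at $x$. These two edges are the \emph{twin edges}, and their color is the \emph{repeated color}. A color of $Q$ is \emph{present} at a vertex $v$ if it is on an edge at $v$, and is \emph{missing} at $v$ otherwise. The set of colors missing at $v$ is $\pbar(v)$.

In a $\Delta$-critical graph $G$, every edge $xy$ is a twin edge of some near-coloring at $x$ with $Q=[1,\Delta]$. To see this, color $G-xy$ properly and give $xy$ a color missing at $y$.

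If $\delta\in\pbar(x)$ and $c\ne\delta$, the edges colored $c$ or $\delta$ form a spanning subgraph of maximum degree at most $2$. Its components are the \emph{$(c,\delta)$-chains}. To \emph{switch} a chain or a subpath of it is to interchange $c$ and $\delta$ on it.

Let $\varphi$ be a near-coloring at $x$ with repeated color $\gamma$, and let $U\subseteq V(H)-(N(x)\cup\{x\})$. For $z\in N(x)$, define
\[
S(z)=\{\varphi(zu): u\in N(z)\cap U\}.
\]
Write $c\to c'$ if some $z\in N(x)$ has $\varphi(xz)=c$ and $c'\in S(z)$. A \emph{route} of length $t\ge0$ is a sequence $\gamma=c_0\to c_1\to\dots\to c_t$ of distinct colors, and a color is \emph{reachable} if it ends a route. The \emph{fan} of $\varphi$ is
\[
F=\{z\in N(x):\varphi(xz)\text{ is reachable}\}.
\]
If $z\in F$, then every color in $S(z)$ is reachable.

\begin{LEM}\label{fan}
Suppose that $H$ has no proper coloring with colors from $Q$, and that $d_H(x)+d_H(u)<|Q|$ for all $u\in U$. Then for every near-coloring $\varphi$ at $x$, with repeated color $\gamma$ and fan $F$,
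\begin{enumerate}
\item[(i)] every reachable color is present at $x$;
\item[(ii)] $\gamma\notin S(z)$ for all $z\in F$;
\item[(iii)] the sets $S(z)$, $z\in F$, are pairwise disjoint.
\end{enumerate}
\end{LEM}

\begin{proof}
We use two operations, both available for every near-coloring at $x$.

\smallskip
\emph{Switching at $u\in U$.} Only $d_H(x)-1$ colors are present at $x$, so at least two colors are missing at both $x$ and $u$. Let $\delta$ be one of them. The $(\gamma,\delta)$-chain through $x$ is a cycle: if it were a path, switching its part on one side of $x$ would color $H$ properly. As $\delta\in\pbar(u)$, the vertex $u$ is not on this cycle. Switching the $(\gamma,\delta)$-chain containing $u$ therefore changes no edge at $x$, and gives a near-coloring in which $\gamma$ is missing at $u$.

\smallskip
\emph{Shifting a route $c_0\to\dots\to c_t$ with $t\ge1$.} Take $w\in N(x)$ and $u\in N(w)\cap U$ with $\varphi(xw)=\gamma$ and $\varphi(wu)=c_1$. Choose $\delta\ne c_t$ missing at both $x$ and $u$. Since $c_0,\dots,c_{t-1}$ are present at $x$, the color $\delta$ is not on the route. Switch at $u$ using $\delta$, and then interchange the colors of $wx$ and $wu$. The resulting coloring $\varphi'$ has no conflict except possibly at $x$ in the color $c_1$. Since $H$ has no proper coloring, $\varphi'$ is a near-coloring with repeated color $c_1$, and it has the same colors present at $x$ as $\varphi$. Apart from $wx$ and $wu$, only edges colored $\gamma$ or $\delta$ and not incident with $x$ have changed. Hence $c_1\to\dots\to c_t$ is a route of $\varphi'$.

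\smallskip
(i) Shifting shortens a route while preserving its last color and the set of colors present at $x$. After $t$ shifts, $c_t$ is the repeated color, so it is present at $x$.

\smallskip
(ii) Suppose that $\varphi(zu)=\gamma$ with $z\in F$ and $u\in U$. Switch at $u$, using a color $\delta$ missing at $x$ and $u$. Then $zu$ gets the color $\delta$. A route to $\varphi(xz)$ uses only edges at $x$ and edges with colors other than $\gamma$ and $\delta$, so it survives. Now $\delta$ is reachable and missing at $x$, contrary to (i).

\smallskip
(iii) Let $T(z)=S(z)\cup\{\varphi(xz)\}$. Call a color \emph{crowded} if it lies in $T(z)$ for at least three vertices $z\in F$. A crowded color is reachable, and by (ii) it is not the repeated color. If $c\in S(z)\cap S(z')$ for distinct $z,z'\in F$, then by (i) $c=\varphi(xz'')$ for a third vertex $z''\in F$, so $c$ is crowded. It thus suffices to show that a crowded color $c$ stays crowded when we shift a route to $c$, since repeated shifts would make it the repeated color.

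Consider such a shift, with $w,u,\delta,\varphi'$ as above. By (i) and (ii), no edge between $F$ and $U$ has color $\gamma$ or $\delta$. So among the edges between $F$ and $U\cup\{x\}$, the shift only interchanges the colors of $wx$ and $wu$. In particular, it preserves $T(z)$ for every $z\in F$. Under $\varphi'$ the edge $xw$ is a twin edge, so all of $T(w)$, including $\gamma$, is reachable. Every relation $a\to b$ given by a vertex of $F-\{w\}$ still holds. Following the routes of $\varphi$, we see that all colors reachable under $\varphi$ are reachable under $\varphi'$. Hence the fan of $\varphi'$ contains $F$, and $c$ is still crowded.
\end{proof}

The first consequence of Lemma~\ref{fan} is an analogue of Lemma~\ref{VAL}.

\begin{COR}\label{leaves}
Under the hypotheses of Lemma~\ref{fan}, let $xy$ be a twin edge of a near-coloring at $x$. If $y$ has $m-1$ neighbors in $U$, then at least $m$ neighbors of $x$ have no neighbor in $U$.
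\end{COR}

\begin{proof}
Let $r$ be the number of reachable colors. By Lemma~\ref{fan}, $|F|=r+1$, and the sets $S(z)$, $z\in F$, are disjoint subsets of the $r-1$ reachable colors other than $\gamma$. Since $|S(y)|=m-1$, the $r$ sets $S(z)$ with $z\in F-\{y\}$ have total size at most $r-m$. At least $m$ of them are therefore empty.
\end{proof}

The second consequence replaces the degree condition by a condition on one coloring.

\begin{COR}\label{level}
Let $G$ be $\Delta$-critical, and let $\varphi:E(G)\to[1,\Delta]$ be a near-coloring at $x$ with twin edge $xy$. Let $U\subseteq V(G)-(N(x)\cup\{x\})$ satisfy $|\pbar(u)\cap\pbar(x)|\ge6$ for all $u\in U$, and put $Z=\{z\in N(x):\varphi(xz)\in S(y)\}$. Then $|Z|=|S(y)|$, and the sets $S(z)$, $z\in Z$, are pairwise disjoint.
\end{COR}

\begin{proof}
Let $\gamma=\varphi(xy)$, and let $C$ be any set of at most four colors containing $\gamma$. Put $Q=C\cup\pbar(x)$, and let $H$ be the spanning subgraph formed by the edges with colors in $Q$. A proper coloring of $H$ from $Q$, together with the remaining color classes of $\varphi$, would properly color $G$ with $\Delta$ colors, so none exists. Also $d_H(x)\le5$, and $d_H(u)\le|Q|-6$ for $u\in U$. Thus Lemma~\ref{fan} applies to the restriction of $\varphi$ to $H$.

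With $C=\{\gamma\}$, part (i) shows that no color of $S(y)$ is missing at $x$. As $\gamma\notin S(y)$, we get $|Z|=|S(y)|$. If $c\in S(z)\cap S(z')$ for distinct $z,z'\in Z$, take $C=\{\gamma,\varphi(xz),\varphi(xz'),c\}$. Then $z$ and $z'$ both lie in the fan in $H$, contradicting part (iii).
\end{proof}

To meet the condition of Corollary~\ref{level}, we will prescribe colors to be missing at $x$.

\begin{LEM}\label{prescribe}
Let $\varphi$ be a near-coloring at $x$, and let $P$ be a set of at most $|\pbar(x)|$ colors that excludes the repeated color. Then there is a near-coloring at $x$ with the same twin edges in which every color of $P$ is missing at $x$, and in which at most $|P|$ vertices other than $x$ have their set of missing colors changed.
\end{LEM}

\begin{proof}
As long as some $p\in P$ is present at $x$, some $\delta\notin P$ is missing at $x$. The $(p,\delta)$-chain containing $x$ is a path with $x$ as an end. Switching it replaces $\delta$ by $p$ among the colors missing at $x$. It leaves the twin edges alone, and changes the missing colors of just one other vertex, the other end of the path. At most $|P|$ such steps are needed.
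\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $X$ be a maximum independent set of $G$, and let $Y=V(G)-X$. Call a vertex \emph{light} if it belongs to $X$ and has degree less than $(1-1/\lambda)\Delta$. For $y\in Y$, let $s(y)$ be the number of light neighbors of $y$. For a light vertex $x$, define
\[
h(x)=\sum_{y\in N(x)}\frac1{s(y)}.
\]

Give each vertex of $Y$ charge $\lambda\Delta$ and each vertex of $X$ charge $0$, and apply the following \textbf{Discharging Rule}.
\begin{itemize}
\item[] \textbf{Step 1}: Each $y\in Y$ sends $\lambda-1$ to each neighbor in $X$ of degree $\Delta$, and $\lambda$ to each of its other neighbors in $X$.
\item[] \textbf{Step 2}: Each $y\in Y$ with $s(y)>0$ splits what it has left equally among its light neighbors.
\end{itemize}

\begin{CLA}\label{reduce}
If $h(x)\ge\lambda-1$ for every light vertex $x$, then $\alpha(G)<\frac{\lambda}{2\lambda-1}n$.
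\end{CLA}

\begin{proof}
No charge becomes negative, and each vertex of $X$ that is not light receives at least $(\lambda-1)\Delta$ in Step 1. Let $x$ be light, with $k=d(x)$. By Lemma~\ref{VAL}, each $y\in N(x)$ has at least $\Delta-k+1$ neighbors of degree $\Delta$, and it sends at most $\lambda-1$ to each of them. So $y$ has at least $\Delta-k+1$ left after Step 1, and $x$ ends with at least
\[
\lambda k+(\Delta-k+1)h(x)>(\lambda-1)\Delta.
\]
Comparing total charges gives $(\lambda-1)\Delta|X|\le\lambda\Delta|Y|$, with strict inequality if there is a light vertex. If there is none, the inequality is still strict: $G$ is not bipartite by K\H{o}nig's theorem, so some vertex of $Y$ has a neighbor in $Y$ and keeps a positive charge. Hence $(\lambda-1)|X|<\lambda(n-|X|)$, as required.
\end{proof}

It remains to show that $h(x)\ge\lambda-1$ for a fixed light vertex $x$. Let $k=d(x)$, choose $y\in N(x)$ with $m=s(y)$ as large as possible, and take a near-coloring $\varphi:E(G)\to[1,\Delta]$ at $x$ with twin edge $xy$. Let $W$ be the set of light vertices other than $x$ that have a neighbor in $N(x)$. Since $X$ is independent, $W\cap N(x)=\emptyset$. Each $z\in N(x)$ has exactly $s(z)-1$ neighbors in $W$.

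\begin{CLA}\label{small}
If $k\le\Delta/\lambda$, then $h(x)\ge\lambda-1$.
\end{CLA}

\begin{proof}
Here $d(x)+d(u)<\Delta$ for every $u\in W$. By Corollary~\ref{leaves} with $H=G$ and $U=W$, at least $m$ neighbors $z$ of $x$ have $s(z)=1$. The others have $s(z)\le m$, so
\[
h(x)\ge m+\frac{k-m}{m}\ge m+\frac dm-1\ge\lambda-1.\qedhere
\]
\end{proof}

\begin{CLA}\label{large}
If $k>\Delta/\lambda$, then $h(x)\ge\lambda$.
\end{CLA}

\begin{proof}
Since $h(x)\ge k/m$, we may assume that $m>\Delta/\lambda^2$. Put $j=\lfloor\Delta/(4\lambda^3)\rfloor$. From $\lambda\ge3$ and $\Delta\ge(4\lambda)^5$ we get $\Delta/(4\lambda^3)\ge256\lambda^2$, and hence
\begin{equation}\label{numbers}
2\lambda^2+j+1\le\frac{\Delta}{2\lambda^3},
\qquad
\frac{j-6}{\lambda}\ge\frac{\Delta}{5\lambda^4}>40\Delta^{1/5}>8\ln\Delta.
\end{equation}

Draw $j$ distinct colors uniformly at random. Each $u\in W$ misses more than $\Delta/\lambda$ colors. If it misses at most six of those drawn, then some $j-6$ of the draws are all present at $u$. By~\eqref{numbers}, this has probability at most
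\[
\binom j6\Big(1-\frac1\lambda\Big)^{j-6}\le\Delta^6e^{-(j-6)/\lambda}<\Delta^{-2}.
\]
As $|W|\le\Delta^2$, in some outcome every $u\in W$ misses at least seven of the colors drawn. Discard the repeated color if it was drawn. This leaves a set $P$ of at most $j$ colors, at least six of which are missing at each $u\in W$.

Since $x$ is light, $|\pbar(x)|>\Delta/\lambda\ge j$. Recolor as in Lemma~\ref{prescribe}, and let $U$ consist of the vertices of $W$ whose missing colors did not change. Then $|W-U|\le j$, and Corollary~\ref{level} applies to $U$ and the new coloring. With $S(z)$ and $Z$ as in that corollary, $s(z)\le|S(z)|+j+1$ for every $z\in N(x)$. In particular, by~\eqref{numbers},
\[
|Z|=|S(y)|\ge m-j-1\ge\frac{\Delta}{2\lambda^2}.
\]
The sets $S(z)$, $z\in Z$, are disjoint subsets of $[1,\Delta]$. So the average of $s(z)$ over $Z$ is at most
\[
\frac{\Delta}{|Z|}+j+1\le2\lambda^2+j+1\le\frac{\Delta}{2\lambda^3}.
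\]
By the convexity of $t\mapsto1/t$,
\[
h(x)\ge\sum_{z\in Z}\frac1{s(z)}\ge\frac{\Delta}{2\lambda^2}\cdot\frac{2\lambda^3}{\Delta}=\lambda.\qedhere
\]
\end{proof}

Claims~\ref{small} and~\ref{large} verify the hypothesis of Claim~\ref{reduce}, and Theorem~\ref{main} follows.\qed

\end{document}
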